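# A Sharp Rigidity Threshold for Complete Self-Dual Einstein Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact 4-manifold the moduli space of self-dual Einstein metrics with negative cosmological constant is discrete. We find the exact rate of volume growth up to which this remains true on complete manifolds. With $\mathrm{Ric}=-3g$, if balls have volume $o(e^{2\sqrt2\,r})$ then every bounded infinitesimal Einstein deformation is trivial, and no curvature bound is needed. If the curvature is bounded and the volume entropy is below $2\sqrt2$, the metric is isolated among Einstein metrics in the bi-Lipschitz topology, with a radius independent of topology, volume and injectivity radius. The exponent is optimal. At the critical exponent, and slightly above it, isolation among self-dual Einstein metrics can fail only if the manifold contains an almost complex hyperbolic region.

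## Introduction

Negative curvature tends to make compact spaces rigid and open spaces flexible. Self-dual Einstein 4-manifolds with cosmological constant $\Lambda<0$ show both kinds of behavior. Torre [1] set up their deformation theory on compact manifolds, leaving open the possibility of a moduli space of positive dimension. Horan [2] showed that the moduli space is discrete. Fine, Krasnov and Singer [3] proved local rigidity for all compact Einstein metrics whose curvature operator is negative on self-dual 2-forms, and Artacho [4] recently strengthened this to strict linear stability. On the open ball, by contrast, complete self-dual Einstein metrics come in infinite-dimensional families [5,6].

Where, between these extremes, does rigidity stop? We shall show that it persists for every rate of volume growth below that of the complex hyperbolic plane $\mathbb CH^2$, with no assumption on the shape of the ends. It can fail at exactly that rate, and we shall prove that, for bounded curvature, such a failure is always accompanied by complex hyperbolic geometry. The nonlinear theorem also strengthens the compact case. There the known results isolate a metric in a neighborhood of unspecified size, whereas our neighborhood is a $C^0$ ball whose radius depends only on curvature bounds.

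Throughout, $M$ is a connected oriented 4-manifold without boundary. Metrics are smooth and, except in local statements, complete. The distance from a base point is $r$, and $B_R=\{r<R\}$. The symbol $\|\cdot\|$ denotes the $L^2$ norm. We write $A$ for the Levi-Civita connection on $\Lambda^+$ and $d_A$ for the exterior derivative on $\Lambda^+$-valued forms.

## The moduli problem on a complete manifold

All Einstein metrics will be normalized by
$$\mathrm{Ric}=-3g.\tag1$$
The curvature operator then has diagonal blocks $R_\pm=W^\pm-1$ on $\Lambda^\pm$. As in [1], we call $g$ *self-dual* if $W^+=0$. Much of what follows needs only
$$R_+\le-\kappa,\qquad 0<\kappa\le1,\tag2$$
and self-duality is the case $\kappa=1$. The volume entropy is
$$\operatorname{ent}(g)=\limsup_{R\to\infty}R^{-1}\log\operatorname{vol}B_R.\tag3$$
It vanishes when the volume is finite and is at most $3$ by Bishop's inequality.

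An *infinitesimal Einstein deformation* is a smooth symmetric tensor $h$ solving the linearization of (1). It is *trivial* if $h=\mathcal L_Xg$ for some vector field $X$. We call $g'$ *$\varepsilon$-close* to $g$ if $\sup|g'-g|_g\le\varepsilon$. No derivatives enter this condition.

One example sets the limit for any rigidity theorem. Let $Y$ be a circle bundle of degree one over $\mathbb R^2/\mathbb Z^2$, with connection form scaled so that $d\theta=\sqrt2\,dx\wedge dy$. On $\mathbb R\times Y$ put
$$g_t=ds^2+e^{\sqrt2s}\left(e^tdx^2+e^{-t}dy^2\right)+e^{2\sqrt2s}\theta^2.\tag4$$
Each $g_t$ is a parabolic quotient of $\mathbb CH^2$, written in horospherical coordinates, with holomorphic sectional curvature $-2$. For the orientation opposite to the complex one it is self-dual Einstein, and $W^-$ has eigenvalues $(-2,1,1)$. For large $R$, the volume of $B_R$ lies between two positive multiples of $e^{2\sqrt2R}$.

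The metric $g_t$ is $O(t)$-close to $g_0$, but the two are not isometric for $t\ne0$. An isometry would lift to an isometry of $\mathbb CH^2$ fixing the parabolic point, and would therefore induce a similarity between the base tori.

The bounded deformation $h=e^{\sqrt2s}(dx^2-dy^2)$ is also nontrivial. On the universal cover, its divergence is invariant under the Heisenberg group and changes sign under a quarter turn of the $(x,y)$-plane, so it vanishes. Since $h(\partial_s,\cdot)=0$, the tensor $\chi(s)h$ is divergence-free for any bump function $\chi\ge0$. It is therefore orthogonal to every $\mathcal L_Xg$, but it is not orthogonal to $h$.

*Remarks*

For $\Lambda>0$ completeness forces compactness, and the solutions were classified by Hitchin [7] and Friedrich–Kurke [8]. For $\Lambda\ne0$, self-dual Einstein metrics up to diffeomorphism correspond to the connections of [1] up to bundle automorphism. A proof, together with the index of the deformation complex, is in [9]. We use metrics because we shall also allow Einstein deformations that are not self-dual.

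## Deformation theory

Define
$$\beta h=-\operatorname{div}h+\tfrac12d\operatorname{tr}h,\qquad Ph=\nabla^*\nabla h-2\mathring Rh,\tag5$$
where $\mathring R$ is the action of curvature on symmetric tensors, with $\mathring Rg=\mathrm{Ric}$. Twice the linearization of $\mathrm{Ric}+3g$ is $Ph-\mathcal L_{\beta h}g$, and
$$\beta(\mathcal L_Xg)=\nabla^*\nabla X+3X.\tag6$$

Identify trace-free symmetric tensors isometrically with $\Lambda^-\otimes\Lambda^+$, that is, with anti-self-dual 2-forms taking values in $\Lambda^+$. On this bundle $\mathring R=R_++R_-+3$ (see [4]). The curvature of $A$ is self-dual, so it does not enter the Weitzenböck formula on anti-self-dual forms:
$$d_Ad_A^*+d_A^*d_A=\nabla^*\nabla-2R_--6.$$
The left side equals $2(d_Ad_A^*\,\cdot\,)^-$. Hence, for trace-free $u$,
$$Pu=2(d_Ad_A^*u)^--2R_+u.\tag7$$
On multiples of $g$ we have $P=\nabla^*\nabla+6$.

Split a compactly supported Lipschitz tensor $u$ into its trace-free part $u_0$ and its trace part $u_1$. Under (2), the quadratic form $q(u)=\int|\nabla u|^2-2\langle\mathring Ru,u\rangle$ satisfies
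$$q(u)\ge2\kappa\|u\|^2+2\|d_A^*u_0\|^2+4\|u_1\|^2.\tag8$$
For smooth $h$ and compactly supported Lipschitz $f$, integration by parts gives
$$q(fh)=\int|df|^2|h|^2+\int f^2\langle Ph,h\rangle.\tag9$$
Neither (8) nor (9) requires a bound on $W^-$. To use them we need two ways of fixing the gauge.

**Lemma 1.** *Let $g$ be Einstein and $0<\alpha\le\sqrt2$. Suppose that a smooth symmetric tensor $h$ satisfies*
$$\int_{B_R}|h|^2=o(e^{2\alpha R}).\tag{10}$$
*Then there is a unique vector field $X$ with $e^{-3r/2}X\in L^2$ and $\beta(h-\mathcal L_Xg)=0$. The tensor $h-\mathcal L_Xg$ again satisfies (10).*

*Proof.* Solve $(\nabla^*\nabla+3)X=\beta h$ with Dirichlet conditions on the domains of a smooth exhaustion, or on $M$ itself if it is compact. Let $w=\min(1,e^{-3(r-R)/2})$. Pair the equation with $w^2X$ and move the derivative off $h$:
$$\|\nabla(wX)\|^2+\left(3-\tfrac94\right)\|wX\|^2\le C\|wh\|\left(\|\nabla(wX)\|+\|wX\|\right).$$
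Thus, with a universal constant,
$$\|w\nabla X\|+\|wX\|\le C\|wh\|.\tag{11}$$
Since $\alpha<3/2$, summing (10) over unit annuli gives $\|wh\|^2=o(e^{2\alpha R})$. By interior elliptic estimates, a subsequence of the Dirichlet solutions converges to a smooth solution on $M$ obeying (11) for every $R$. This proves existence and the growth bound.

For uniqueness, pair the homogeneous equation with $w^2X$, where $w$ is now $e^{-3r/2}$ times a cutoff whose gradient tends to zero. ∎

For the nonlinear problem suppose that $|\sec_g|\le K$ with $K\ge1$, and put $r_K=K^{-1/2}$. The map $\exp_x$ is an immersion on the ball of radius $3r_K$ in $T_xM$. We call this ball, with the pulled-back metric, the *chart* at $x$.

The Einstein equation bounds all derivatives of curvature in terms of $K$. The chart metrics therefore form a $C^\infty_{\rm loc}$-precompact family, however collapsed $M$ may be. Hölder norms will be suprema over all charts, restricted to radius $2r_K$. Whenever $K$ is given, $C$ denotes a constant depending only on $K$.

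**Lemma 2.** *Given $K$ and $\eta>0$, there is $\varepsilon>0$ with the following property. If $g,g'$ are Einstein, $|\sec_g|\le K$, and $g'$ is $\varepsilon$-close to $g$, then there is an orientation-preserving diffeomorphism $\phi$ such that $h=\phi^*g'-g$ satisfies*
$$\beta h=0,\qquad\|h\|_{C^2}\le\eta.\tag{12}$$

*Proof.* We first replace the identity by a map that makes the metrics close in $C^6$. Push a smooth radial probability measure, supported in the $g'$-ball of small radius $r_1(K)$ in $T_yM$, forward by $\exp^{g'}_y$. Let $\Phi(y)$ be its center of mass for $g$, computed in a chart. This is independent of the chart, since transitions between charts preserve both pulled-back metrics.

Consider any sequence $(M_j,g_j,g_j',x_j)$ with $\varepsilon_j\to0$, and work in the chart at $x_j$. Along a subsequence, $g_j\to g_\infty$ smoothly and $g'_j\to g_\infty$ uniformly on compact sets. Below a scale depending only on $K$, the $g'_j$-balls have almost Euclidean volume. By Anderson's theorem [10], this and the Ricci bound give a lower bound on the harmonic radius of $g'_j$ at the origin.

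There are thus harmonic parametrizations $f_j$, defined on a ball $U$ of size depending only on $K$ and with $f_j(0)=0$, such that $f_j^*g'_j$ subconverges smoothly. We take $r_1$ much smaller than $U$. The $f_j$ are uniformly bi-Lipschitz, and they subconverge uniformly to a local isometry $f$ between the limit metrics. By the Myers–Steenrod theorem, $f$ is smooth.

The point $z=\Phi_j(f_j(y))$ is determined by
$$\int_U(\exp^{g_j}_z)^{-1}\big(f_j(y')\big)\,k_j(y,y')\,dy'=0,\tag{13}$$
where the densities $k_j$ converge smoothly. Derivatives in $y$ and $z$ do not fall on $f_j$, so the left side converges smoothly in $(y,z)$. By radial symmetry, the limit equation has the nondegenerate solution $z=f(y)$. Hence $\Phi_j\circ f_j\to f$ smoothly near $0$, and $(\Phi_j)_*g'_j-g_j\to0$ smoothly near $\Phi_j(x_j)$.

The sequence was arbitrary, so for small $\varepsilon$ the map $\Phi$ is a local diffeomorphism with $\Phi^*g$ uniformly equivalent to $g'$. By completeness it is a covering. Short geodesics give a proper homotopy from $\Phi$ to the identity, so $\Phi$ is an orientation-preserving diffeomorphism. Moreover, $\gamma=\Phi_*g'$ satisfies $\|\gamma-g\|_{C^6}\to0$ as $\varepsilon\to0$, uniformly for fixed $K$.

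It remains to solve $\beta((\exp X)^*\gamma)=0$ for $X\in C^{3,1/2}$. The left side is small in $C^{1,1/2}$ at $X=0$. By (6), its derivative is uniformly close to $\nabla^*\nabla+3$ when $X$ and $\gamma-g$ are small.

This operator has an inverse $C^{1,1/2}\to C^{3,1/2}$ bounded in terms of $K$. Indeed, Dirichlet solutions of $(\nabla^*\nabla+3)X=Z$ obey $3\sup|X|\le\sup|Z|$, Schauder estimates hold in the charts, and bounded solutions are unique by the Omori–Yau maximum principle. The contraction principle now gives a small solution $X$. As before, $\exp X$ is a diffeomorphism, and we take $\phi=\Phi^{-1}\circ\exp X$. ∎

The curvature of $g+h$ differs from its first-order expansion by $O(|h|^2+|h||\nabla^2h|+|\nabla h|^2)$. For small $\eta$, the tensor in (12) therefore satisfies
$$|Ph|\le C\eta\,(|h|+|\nabla h|).\tag{14}$$
If both metrics are self-dual, the linearization of $W^+$ likewise satisfies
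$$|DW^+(h)|\le C\eta\,(|h|+|\nabla h|).\tag{15}$$

Finally, we need the linearized self-dual equations in terms of the connection. This statement is local. Let $J_1,J_2,J_3$ be the almost complex structures given by an orthonormal frame of $\Lambda^+$.

**Lemma 3.** *Let $g$ be self-dual Einstein, and let $h$ be trace-free with $\beta h=0$, $Ph=0$ and $DW^+(h)=0$. Then $a=-d_A^*h$ satisfies*
$$\textstyle\sum_iJ_ia^i=0,\qquad d_Aa=h.\tag{16}$$

*Proof.* The expression $\sum J_ia^i$ is a constant multiple of $\operatorname{div}h$, so it vanishes. By (7), $(d_Aa)^-=h$.

To treat the self-dual part, choose isometries $\Sigma_t:\Lambda^+(g)\to\Lambda^+(g+th)$ starting at the identity, with $\dot\Sigma$ a nonzero constant multiple of $h$. The pulled-back Levi-Civita connections satisfy $d_{A_t}\Sigma_t=0$, so $d_A\dot\Sigma+[\dot A\wedge\Sigma]=0$.

The map $\dot A\mapsto*[\dot A\wedge\Sigma]$ is an $SO(4)$-equivariant automorphism of $\Lambda^1\otimes\Lambda^+$, by uniqueness of the torsion-free metric connection on $\Lambda^+$ [9]. It acts by a nonzero scalar on the absolutely irreducible summand $\{\sum J_ia^i=0\}$. Thus $\dot A$ is a nonzero constant multiple of $a$.

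Since $g+th$ is self-dual Einstein to first order, the curvature of $A_t$ is a fixed multiple of $\Sigma_t$ up to $O(t^2)$. Hence $d_A\dot A$ is a multiple of $h$, and $(d_Aa)^+=0$. ∎

*Remarks*

The positivity in (8) is known. It appears for self-dual metrics in Biquard–Rollin [11] and for negative $R_+$ in [4]. Fine [12] proved nondegeneracy of Poincaré–Einstein metrics with negative $R_+$. The gauge $\beta h=0$ is used as in [13], and the smoothing by centers of mass follows Karcher [14]. Lemma 3 is a form of the linearized connection equation of [1].

## Vanishing theorems, uniform isolation

We can now prove rigidity below the rate $2\sqrt{2\kappa}$. The first theorem places no bound on the curvature.

**Theorem A.** *Let $g$ be a complete Einstein metric with $R_+\le-\kappa$.*

*(i) Every infinitesimal Einstein deformation with $\int_{B_R}|h|^2=o(e^{2\sqrt{2\kappa}R})$ is trivial. In particular, every bounded one is trivial if $\operatorname{vol}B_R=o(e^{2\sqrt{2\kappa}R})$.*

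*(ii) Suppose $\operatorname{ent}(g)<2\sqrt{2\kappa}$. Let $g_t$ be a smooth path of complete Einstein metrics satisfying (2), with $g_0=g$ and $\sup_M|\partial_tg_t|_{g_t}$ locally bounded in $t$. Then every $g_t$ is isometric to $g$.*

**Theorem B.** *Given $K$, $\kappa$ and $0\le E<2\sqrt{2\kappa}$, there is $\varepsilon>0$ with the following property. If $g$ is a complete Einstein metric with $R_+\le-\kappa$, $|\sec|\le K$ and $\operatorname{ent}(g)\le E$, then every Einstein metric $\varepsilon$-close to $g$ is isometric to $g$.*

For self-dual metrics, example (4) shows that these statements are sharp. The $o$ cannot be replaced by $O$, and the strict bounds on entropy cannot be replaced by weak ones.

*Proof of Theorem A.* (i) Put $\alpha=\sqrt{2\kappa}$. By Lemma 1 we may assume $\beta h=0$, so that $Ph=0$. Fix $R_0<R$. Let $f=\min(1,e^{-\alpha(r-R_0)})$ on $B_R$, and let $f$ fall linearly to zero between $r=R$ and $r=R+1$.

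By (8) and (9), $\alpha^2\int f^2|h|^2\le\int|df|^2|h|^2$. The contributions from $R_0<r<R$ cancel exactly, leaving
$$\alpha^2\int_{B_{R_0}}|h|^2\le e^{-2\alpha(R-R_0)}\int_{B_{R+1}}|h|^2.\tag{17}$$
The right side tends to zero as $R\to\infty$. Since $R_0$ is arbitrary, $h=0$.

(ii) Nearby metrics on the path are bi-Lipschitz with constant near $1$, so $\operatorname{ent}(g_t)$ is continuous. By connectedness, it suffices to show that the isometry class is constant near any $t_0$ with $\operatorname{ent}(g_{t_0})<2\alpha$.

For $t$ near $t_0$, part (i) gives $\partial_tg_t=\mathcal L_{X_t}g_t$, with $X_t$ as in Lemma 1. The bound (11) is uniform in $t$. Interior estimates and uniqueness then show that $X_t$ is continuous in $t$ with values in $C^\infty_{\rm loc}$.

Where it is defined, the flow of $-X_t$ pulls $g_t$ back to $g_{t_0}$. Take two trajectories and transport a minimizing geodesic between them for a short time in either direction. This shows that their $g_t$-distance, which is continuous, has a local maximum at every $t$. It is therefore constant.

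Consequently every trajectory stays in a compact set for as long as the trajectory of the base point does. The flow is thus defined on all of $M$ for $t$ near $t_0$. It is an injective local isometry of complete manifolds, hence an isometry. ∎

*Proof of Theorem B.* Take $h$ from Lemma 2, and let $u=e^{-\alpha r}h$ with $\operatorname{ent}(g)/2<\alpha\le2$. Since $h$ is bounded in $C^2$, we have $u\in W^{1,2}$. The curvature is bounded, so (8) and (9) extend to $u$ by cutting off. From (14) and $e^{-\alpha r}|\nabla h|\le|\nabla u|+\alpha|u|$ we obtain
$$q(u)\le\alpha^2\|u\|^2+C\eta\left(\|u\|^2+\|\nabla u\|^2\right).$$
We also have $q(u)\ge\|\nabla u\|^2-C\|u\|^2$. For small $\eta$ it follows that
$$\|\nabla u\|^2\le C\|u\|^2,\qquad q(u)\le(\alpha^2+C\eta)\|u\|^2.\tag{18}$$
Choose $\alpha$ strictly between $E/2$ and $\sqrt{2\kappa}$, and then $\eta$ with $\alpha^2+C\eta<2\kappa$. Comparison with (8) gives $u=0$, so $\phi^*g'=g$. All choices depended only on $K$, $\kappa$ and $E$. ∎

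*Remarks*

Taking $E=0$ covers all compact manifolds, all manifolds of finite volume, and all regular covers of compact manifolds whose deck group has subexponential growth. The same $\varepsilon(K,\kappa)$ serves for all of them.

Theorem A also has a consequence for every complete self-dual Einstein space with $\Lambda<0$. If $h\in L^p$ with $p\ge2$, the inequalities of Hölder and Bishop give $\int_{B_R}|h|^2=O(e^{3(1-2/p)R})$. Hence all infinitesimal Einstein deformations in $L^p$ are trivial for $2\le p<18+12\sqrt2$.

The use of exponential weights goes back to Agmon [15]. Hamenstädt and Jäckel [16,17], following Tian, applied it to perturb almost hyperbolic metrics to Einstein metrics. The exponent $2\sqrt{n-2}$ occurs in their estimates in dimension $n$. Here the sectional curvature is neither pinched nor assumed negative.

## The critical rate of growth

The example (4) is complex hyperbolic. We now show that some trace of this geometry is unavoidable.

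**Theorem C.** *Given $K$ and $\delta>0$, there is $\varepsilon>0$ with the following property. Let $g$ be a complete self-dual Einstein metric with $|\sec|\le K$ and $\operatorname{ent}(g)\le2\sqrt2+\varepsilon$. Suppose that some self-dual Einstein metric is $\varepsilon$-close to $g$ and not isometric to it. Then $M$ contains a ball of radius $r_K$ on which $|\nabla\mathrm{Rm}|\le\delta$ and the eigenvalues of $W^-$ are within $\delta$ of $(-2,1,1)$.*

The proof extracts a local solution for which (8) is an equality. We begin by classifying such solutions.

**Lemma 4.** *Let $g$ and $h\not\equiv0$ be as in Lemma 3, on a ball $D$. Suppose that*
$$d_A\big(e^{-\sqrt2\rho}h\big)=0\tag{19}$$
*for a Lipschitz function $\rho$ with $|d\rho|\in\{0,1\}$ wherever it is differentiable. Then an open subset of $D$ is locally isometric to $\mathbb CH^2$.*

*Proof.* Almost everywhere, $d_Ah=\sqrt2\,d\rho\wedge h$. Wedging with a nonzero anti-self-dual form is injective on 1-forms, so $\rho$ is smooth where $h\ne0$. On that set put $\nu=d\rho$, $N=\nabla\rho$ and $b=\iota_Nh$. Since $*h=-h$,
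$$a=-{*d_Ah}=\sqrt2\,b.$$
With (16), this gives the system
$$d_Ab=\tfrac1{\sqrt2}h,\qquad d_Ah=\sqrt2\,\nu\wedge h.\tag{20}$$
In particular $b\not\equiv0$. Restrict to an open set where $b\ne0$. There $|N|=1$, so the flow lines of $N$ are geodesics. Let $S=\nabla N$ on $N^\perp$ and $H=\operatorname{tr}S$.

Use a frame of $\Lambda^+$ that is parallel along $N$. Then $\iota_Nd_A+d_A\iota_N$ acts on components as $\mathcal L_N$. Write $h_T=h-\nu\wedge b$ for the tangential part of $h$. From (20) and $\iota_Nb=0$,
$$\mathcal L_Nb=\tfrac1{\sqrt2}b,\qquad\mathcal L_Nh=\sqrt2\,h_T+\tfrac1{\sqrt2}h,\qquad\mathcal L_Nh_T=\tfrac3{\sqrt2}h_T.\tag{21}$$
Anti-self-duality says that $h_T=-{*_3b}$, where $*_3$ is the Hodge star of the level sets of $\rho$. Their metric varies by $2S$, so
$$\mathcal L_N(*_3b)=*_3\left(\mathcal L_Nb+Hb-2Sb\right).$$
Comparing with (21) gives
$$(H-2S)\,b^i=\sqrt2\,b^i,\qquad i=1,2,3.\tag{22}$$
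Thus $S$ acts as the scalar $\lambda=(H-\sqrt2)/2$ on the span $\Pi\subset N^\perp$ of the $b^i$.

The space $\Pi$ cannot be a line. If $b^i=c_i\xi$, then (16) gives $(\sum c_iJ_i)\xi=0$, which forces $b=0$.

Nor can $\Pi$ have dimension three at any point. If it did, then nearby $S=\lambda$ and $H=3\lambda$, so $\lambda=\sqrt2$. The traced Riccati equation $N(H)+|S|^2=3$ would read $6=3$.

So $\Pi$ is a plane. On its orthogonal line $\ell\subset N^\perp$, the operator $S$ has the constant eigenvalue $H-2\lambda=\sqrt2$. Moreover,
$$\nabla_Nb^i=\mathcal L_Nb^i-Sb^i=\left(\tfrac1{\sqrt2}-\lambda\right)b^i,$$
so $\Pi$ and $\ell$ are parallel along $N$.

The Riccati equation $\nabla_NS+S^2+R_N=0$ now shows that the Jacobi operator $R_N$ equals $-2$ on $\ell$ and is scalar on $\Pi$. Its trace is $-3$, so its eigenvalues are $(-2,-\frac12,-\frac12)$. Under the identification $N^\perp\cong\Lambda^-$ given by $X\mapsto(N\wedge X)^-$, self-duality gives $R_N=-1+\frac12W^-$. Hence $W^-$ has constant eigenvalues $(-2,1,1)$.

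For scalar curvature $-12$, Derdziński's Weitzenböck formula [18] reads
$$\tfrac12\Delta|W^-|^2=|\nabla W^-|^2-6|W^-|^2-18\det W^-,\tag{23}$$
where $|W^-|^2$ is the sum of the squared eigenvalues. Here $|W^-|^2=6$ and $\det W^-=-2$, so $\nabla W^-=0$. The metric is locally symmetric with the curvature tensor of $\mathbb CH^2$. ∎

*Proof of Theorem C.* Suppose there are counterexamples $(M_j,g_j)$ with $\varepsilon_j\to0$. Lemma 2 gives tensors $h_j\ne0$ satisfying (12), (14) and (15) with $\eta_j\to0$. Put $\alpha_j=\sqrt2+\varepsilon_j$ and $u_j=e^{-\alpha_jr}h_j$. By (8) and (18), the function
$$e_j=|d_A^*(u_j)_0|^2+|(u_j)_1|^2$$
satisfies $\int e_j\le\tau_j\|u_j\|^2$ for some positive $\tau_j\to0$. By (18) again, there is a fixed $C_1$ such that
$$F_j=C_1|u_j|^2-|\nabla u_j|^2-\tau_j^{-1}e_j$$
has positive integral over $M_j$.

The geodesic flow preserves Liouville measure. Writing $D$ for the Euclidean ball of radius $2r_K$, we therefore have
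$$\int_{M_j}\int_{D}F_j(\exp_xv)\,dv\,dx=|D|\int_{M_j}F_j>0.\tag{24}$$
Choose $x_j$ for which the inner integral is positive. Pull $u_j$ back to the chart at $x_j$ and normalize it to have norm $1$ in $L^2(D)$. The normalized tensors are bounded in $W^{1,2}(D)$, and their $e_j$ tend to zero in $L^1(D)$.

Pass to a subsequence. The metrics converge smoothly on $\overline D$ to a self-dual Einstein metric $g_\infty$. The functions $\rho_j=r\circ\exp_{x_j}-r(x_j)$ converge uniformly to a locally 1-Lipschitz function $\rho$. By Rellich's theorem, the $u_j$ converge in $L^2$ to some $u\ne0$. This limit is trace-free with $d_A^*u=0$, and so $d_Au=0$.

The tensors $e^{\alpha_j\rho_j}u_j$ are constant multiples of the lifted $h_j$. They are bounded in $W^{1,2}$ and converge to $h=e^{\sqrt2\rho}u$. By (12), (14) and (15), this limit satisfies $\beta h=0$, $Ph=0$ and $DW^+(h)=0$ as a distribution. It is smooth by elliptic regularity, and it satisfies (19).

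It remains to check the condition on $d\rho$. Let $\rho$ be differentiable at $y$, and lift minimizing geodesics from $\exp_{x_j}y$ to the base point. If their lengths tend to zero along a subsequence, then $y$ is a minimum of $\rho$ and $d\rho(y)=0$. Otherwise their initial segments subconverge to a geodesic along which $\rho$ decreases at unit speed, and $|d\rho(y)|=1$.

Lemma 4 now applies. Einstein metrics are real analytic [19], so $g_\infty$ is complex hyperbolic on all of $D$. For large $j$, the ball of radius $r_K$ about $x_j$ therefore has the required property. This is a contradiction. ∎

*Remarks*

Suppose that $g$ has bounded curvature and entropy at most $2\sqrt2$, and that its isometry class is not isolated among self-dual Einstein metrics. Apply Theorem C with $\delta\to0$. If the resulting balls accumulate in $M$, analyticity makes $g$ complex hyperbolic. Otherwise the curvature approaches that of $\mathbb CH^2$ on a sequence of balls going to infinity.

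## Concluding remarks

In [1] the moduli problem for $\Lambda<0$ was compared with that of Riemann surfaces. Theorems A and B show that continuous moduli are absent on compact manifolds and also throughout the range of entropies below $2\sqrt2$. They first appear at that value, where in example (4) they are the conformal moduli of a 2-torus.

Several questions are not settled here. The constants in Theorems B and C come from compactness arguments, and we do not know whether their dependence on $K$ can be removed. Sharpness has been shown only for $\kappa=1$, and Theorem C uses self-duality of both metrics. Finally, uniform isolation is still a local statement. It does not decide whether a compact manifold can carry two non-isometric self-dual Einstein metrics with the same negative $\Lambda$.

## References

1. C. G. Torre, *A deformation theory of self-dual Einstein spaces*, arXiv:hep-th/9109034.
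2. R. Horan, *A rigidity theorem for quaternionic-Kähler manifolds*, Differential Geom. Appl. 6 (1996).
3. J. Fine, K. Krasnov and M. Singer, *Local rigidity of Einstein 4-manifolds satisfying a chiral curvature condition*, arXiv:1910.09790.
4. D. Artacho, *Stability of Einstein 4-manifolds satisfying a chiral curvature condition*, arXiv:2609.15159.
5. C. LeBrun, *On complete quaternionic-Kähler manifolds*, Duke Math. J. 63 (1991).
6. O. Biquard, *Métriques autoduales sur la boule*, Invent. Math. 148 (2002).
7. N. Hitchin, *Kählerian twistor spaces*, Proc. London Math. Soc. 43 (1981).
8. T. Friedrich and H. Kurke, *Compact four-dimensional self-dual Einstein manifolds with positive scalar curvature*, Math. Nachr. 106 (1982).
9. J. Fine, *A gauge theoretic approach to the anti-self-dual Einstein equations*, arXiv:1111.5005.
10. M. T. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990).
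11. O. Biquard and Y. Rollin, *Wormholes in ACH Einstein manifolds*, Trans. Amer. Math. Soc. 361 (2009).
12. J. Fine, *Non-degeneracy of Poincaré–Einstein four-manifolds satisfying a chiral curvature inequality*, arXiv:2212.00526.
13. O. Biquard, *Métriques d'Einstein asymptotiquement symétriques*, Astérisque 265 (2000).
14. H. Karcher, *Riemannian center of mass and mollifier smoothing*, Comm. Pure Appl. Math. 30 (1977).
15. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
16. U. Hamenstädt and F. Jäckel, *Stability of Einstein metrics and effective hyperbolization in large Hempel distance*, arXiv:2206.10438.
17. F. Jäckel, *Effective stability of negatively curved Einstein metrics in dimensions at least 4*, arXiv:2502.16692.
18. A. Derdziński, *Self-dual Kähler manifolds and Einstein manifolds of dimension four*, Compositio Math. 49 (1983).
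19. D. DeTurck and J. Kazdan, *Some regularity theorems in Riemannian geometry*, Ann. Sci. École Norm. Sup. 14 (1981).
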